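\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}

\title{\textbf{Differences between expectations via one product rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ernst and Swan expressed the difference between the expectations of a
test function under two univariate laws in two ways, through score
functions and through Stein kernels. We obtain both representations,
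for continuous and discrete laws at once, by applying the product rule
once to one auxiliary function. The proof uses no Stein class,
standardized operator or Stein equation. It also produces a term which
must be added when the supports are not nested. A second short
argument gives their Stein factors, with three corrections.
\end{abstract}

\section{Introduction}

Let $X_n$ and $X_\infty$ be real random variables whose laws are
expected to be close. The error is usually measured by an integral
probability metric (IPM)
$\sup_{h\in\mathcal H}|\E h(X_n)-\E h(X_\infty)|$, for instance
\begin{itemize}
\item the Kolmogorov distance, where $\mathcal H$ consists of
  indicators of half-lines;
\item the Total Variation distance, where it consists of indicators of
  Borel sets;
\item the Wasserstein distance, where it consists of $1$-Lipschitz
  functions.
\end{itemize}
An exact formula for $\E h(X_n)-\E h(X_\infty)$ serves all three. Two
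such formulas are classical when $X_\infty$ is standard normal. Put
$f_h(x)=e^{x^2/2}\int_{-\infty}^x(h(y)-\E h(X_\infty))e^{-y^2/2}\,dy$.

\begin{exm}[Scores]\label{ex:score}
If $X_n$ has density $p_n$ and score $\rho_n=p_n'/p_n$ then, up to
boundary terms,
$\E h(X_n)-\E h(X_\infty)=-\E[(X_n+\rho_n(X_n))f_h(X_n)]$.
\end{exm}

\begin{exm}[Stein kernels]\label{ex:kernel}
If $X_n$ is centred with Stein kernel $\tau_n$ then, up to boundary
terms, $\E h(X_n)-\E h(X_\infty)=\E[(1-\tau_n(X_n))f_h'(X_n)]$.
\end{exm}

For nested supports, Ley and Swan extended Example~\ref{ex:score} to
general continuous \cite{LSc} and discrete \cite{LSd} targets; see
also \cite{LRSn}. The approach of Example~\ref{ex:kernel} goes back at
least to \cite{CPU}. Ley, Reinert and Swan \cite{LRS} placed both
within a general comparison of standardized Stein operators, a method
pursued for instance in \cite{GS}. In the formalism of \cite{ERS},
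Ernst and Swan \cite[Theorem 3.2]{ES} then stated both identities with
explicit remainders, for the derivative and for the forward and
backward differences. (All numbers and comments concerning \cite{ES}
refer to its arXiv text.)

Their proof standardizes the operator of the target, solves the
resulting Stein equation and takes expectations (Definition 2.7, Lemma
2.15 and Theorem 3.1 there). It then standardizes the operator of
$X_n$, subtracts, and specializes two general comparison formulas, one
for each identity. The present paper gives shorter proofs of the two
main results of \cite{ES}.
\begin{itemize}
\item Our main purpose is the comparison theorem, which is
  Theorem~\ref{thm:main} below. We fix a point $x$ and regard the
  denominators $p_n(x)$ and $p_\infty(x)$ as constants. The two laws
  can then be merged into a single function $D$, and in the continuous
  case the theorem reads
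  \[
    (uD)'(x)=D'(x)\,u(x)+D(x)\,u'(x),
  \]
  where $u$ is an explicit function built from $h$. For one choice of
  $D$, the value $D(x)$ is zero and the slope $D'(x)$ is the
  difference of the scores. For another, the value is the difference
  of the Stein kernels and the slope is the difference of the means.
  The discrete cases are covered by the same line.

\item Independently of this, we prove the bounds on solutions of Stein
  equations of \cite[Proposition 2.27]{ES} in
  Proposition~\ref{prop:factors}. The kernel representations of
  \cite[Lemmas 2.22, 2.23 and 2.25]{ES} are replaced by two one-sided
  averages of the test function.
\end{itemize}

The identities are not new, and the product rule underlies all the
proofs cited above. For the score identity alone, the subtraction of
operators in \cite{LSc,LSd} is already very short, and our computation
reduces to it. The gain is that the same computation gives the kernel
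identity and both remainders directly from the definitions. Some
statements of \cite{ES} are false as printed.
Remarks~\ref{rmk:corrections} and \ref{rmk:support} give the
counterexamples and say exactly what we changed.

Section~\ref{sec:formalism} fixes the notation.
Sections~\ref{sec:solutions} and \ref{sec:factors} treat solutions of
Stein equations, and are not needed for the comparison theorem, which
is stated in Section~\ref{sec:ipm}. The proofs are in the Appendix,
where Section~\ref{app:main} contains the whole proof of that theorem.
No result from the literature on Stein's method is used.

\section{Stein operators and Stein equations}

\subsection{Formalism}\label{sec:formalism}

We keep the setting of \cite{ERS,ES}. Fix $\ell\in\{-1,0,1\}$, and put
$a_\ell=\I[\ell=1]$ and $b_\ell=\I[\ell=-1]$. If $\ell=0$, then $\mu$
is Lebesgue measure and $\Delta^0f=f'$, the derivative being required
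to exist almost everywhere. If $\ell=\pm1$, then $\mu$ is counting
measure on $\mathbb Z$ and $\Delta^\ell f(x)=(f(x+\ell)-f(x))/\ell$.
In all three cases
\begin{equation}\label{eq:leibniz}
  \Delta^\ell(uD)(x)=\Delta^\ell D(x)\,u(x+\ell)+D(x)\,\Delta^\ell u(x).
\end{equation}
All densities $p$ are taken with respect to $\mu$ and satisfy the
standing assumption of \cite{ES}.

\medskip
\noindent\textbf{Assumption A.} The support $\Su(p)=\{p>0\}$ is an
interval if $\ell=0$, and a set of at least two consecutive integers
if $\ell=\pm1$.
\medskip

When $\ell=0$ we take the interval to be open, which changes $p$ only
on a null set. For $X\sim p$ we write $P$ for the distribution
function, $\bar P=1-P$, and $\bar f=f-\E f(X)$. We use the convention
$0/0=0$.

\begin{defn}
For $x\in\Su(p)$ let
\begin{equation}\label{eq:def}
  \T_pf(x)=\frac{\Delta^\ell(fp)(x)}{p(x)},\qquad
  \Li_pf(x)=\frac1{p(x)}\int_{y\le x-a_\ell}\bar f(y)p(y)\,\mu(dy),
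\end{equation}
the latter for $f\in L^1(p)$. Both are set to zero outside $\Su(p)$.
The score of $p$ is $\rho_p=\T_p1$. If $p$ has a finite mean, its
Stein kernel is $\tau_p=-\Li_p\Id$.
\end{defn}

We shall need only the following elementary facts.

\begin{lem}\label{lem:basic}
Let $f\in L^1(p)$.
\begin{enumerate}
\item $\Delta^\ell(p\,\Li_pf)=\bar fp$ holds $\mu$-almost everywhere.
\item If $p$ has a finite mean, then $\Li_pf$ vanishes wherever
  $\tau_p$ does. If moreover $\ell=0$, then $\tau_p>0$ on $\Su(p)$.
\end{enumerate}
\end{lem}

\subsection{A representation of the solutions}\label{sec:solutions}

Let $h\in L^1(p)$, let $c$ be a function for which $\T_pc$ exists, and
put
\[
  g(x)=\frac{\Li_ph(x+\ell)}{c(x+\ell)}.
\]
In this subsection and the next, $x$ and $x+\ell$ lie in $\Su(p)$ and
$c(x+\ell)>0$. Statements about $\Delta^{-\ell}g(x)$ also assume
$c(x)>0$, and hold almost everywhere when $\ell=0$. Abbreviate
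$P_x=P(x-b_\ell)$ and $\bar P_x=1-P_x$, and for $f\in L^1(p)$ set
\[
  \alpha_f=\E\big[(f(x)-f(X))\,\I[X<x]\big],\qquad
  \beta_f=\E\big[(f(X)-f(x))\,\I[X>x]\big].
\]

\begin{lem}\label{lem:rep}
The function $g$ solves the Stein equation
\begin{equation}\label{eq:stein}
  \T_pc(x)\,g(x)+c(x)\,\Delta^{-\ell}g(x)=\bar h(x).
\end{equation}
For every $f\in L^1(p)$,
\begin{equation}\label{eq:ab}
  \bar f(x)=\alpha_f-\beta_f,\qquad
  -p(x+\ell)\,\Li_pf(x+\ell)=\bar P_x\alpha_f+P_x\beta_f.
\end{equation}
If $c=-\Li_p\eta$ for some $\eta\in L^1(p)$, then
\begin{equation}\label{eq:det}
  \Delta^{-\ell}g(x)=
  \frac{\alpha_h\beta_\eta-\beta_h\alpha_\eta}{p(x+\ell)\,c(x)\,c(x+\ell)}.
\end{equation}
\end{lem}

For absolutely integrable $\Delta^{-\ell}f$, in the sense that the
integrals below converge absolutely, Fubini's theorem gives
\[
  \alpha_f=\int_{y\le x-b_\ell}\!\Delta^{-\ell}f(y)P(y-a_\ell)\,\mu(dy),
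  \qquad
  \beta_f=\int_{y\ge x+a_\ell}\!\Delta^{-\ell}f(y)\bar P(y-a_\ell)\,\mu(dy).
\]
These are the expectations in the last formula of \cite[Lemma
2.25]{ES}; we shall not need this form. Such one-sided integrals are
familiar from the Gaussian case \cite[Lemma 2.4]{CGS} and from
D\"obler's treatment of continuous targets \cite{Do}. See \cite{RS}
for recent work on representations of this kind.

\subsection{Stein factors}\label{sec:factors}

Let $\kappa_1=\sup_{\Su(p)}h-\inf_{\Su(p)}h$ and
$\kappa_2=\sup_{\Su(p)}|\Delta^{-\ell}h|$. Whenever $\kappa_2$ is
used, $p$ has a finite mean and, if $\ell=0$, $h$ is locally
absolutely continuous. Put $M_p(x)=P_x\bar P_x/p(x+\ell)$.

\begin{prop}\label{prop:factors}
The following bounds hold.
\begin{enumerate}
\item If $\kappa_1<\infty$, then
\[
  |g(x)|\le\kappa_1\frac{M_p(x)}{c(x+\ell)},\qquad
  |\Delta^{-\ell}g(x)|\le\frac{\kappa_1}{c(x)}
  \Big(1+|\T_pc(x)|\frac{M_p(x)}{c(x+\ell)}\Big).
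\]
\item If $\kappa_2<\infty$, then
\[
  |g(x)|\le\kappa_2\frac{\tau_p(x+\ell)}{c(x+\ell)},\qquad
  |\Delta^{-\ell}g(x)|\le\frac{\kappa_2}{c(x)}
  \Big(\E|X-x|+|\T_pc(x)|\frac{\tau_p(x+\ell)}{c(x+\ell)}\Big).
\]
\end{enumerate}
Suppose in addition that $c=-\Li_p\eta$.
\begin{enumerate}
\item[3.] If $\eta$ is non-decreasing and
  $|h(y)-h(z)|\le k|\eta(y)-\eta(z)|$ on $\Su(p)$, then $|g(x)|\le k$.
\item[4.] If $\kappa_1<\infty$, then item 1 holds with
  $|\T_pc(x)|=|\bar\eta(x)|$.
\item[5.] If $\kappa_2<\infty$, then
\[
  |\Delta^{-\ell}g(x)|\le\kappa_2\,
  \frac{\alpha_{\Id}|\beta_\eta|+\beta_{\Id}|\alpha_\eta|}
       {p(x+\ell)\,c(x)\,c(x+\ell)}.
\]
\end{enumerate}
\end{prop}

\begin{rmk}\label{rmk:corrections}
This is \cite[Proposition 2.27]{ES}, in whose items 4 and 5
$\bar P(y)$ is to be read as $\mathbb P(X\ge y)$, with three necessary
changes.

Item 2 is printed with $|x-\E X|$ in place of $\E|X-x|$. For the
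standard normal target, $c=1$ and $h=\cos$, that bound is zero at
$x=0$, whereas $g'(0)=1-e^{-1/2}$.

Item 3 is printed without monotonicity, and item 5 without the
absolute values, which are redundant for non-decreasing $\eta$. Take
$\ell=1$, $p$ uniform on $\{0,1,2\}$, $h=\Id$, and $\eta$ with values
$0,3,2$. Then $c(1)=5/3$, $c(2)=1/3$, and $k=1$ is admissible, but
$g(1)=-3$. Also $\Delta^{-1}g(1)=-12/5$, while the printed bound is
$6/5$. The corresponding results of \cite{Do} do assume monotonicity.
\end{rmk}

\section{Comparison of generators and bounds on IPMs}\label{sec:ipm}

Let $X_n\sim p_n$ and $X_\infty\sim p_\infty$, with the same $\ell$
and $\mu$. The indices $n$ and $\infty$ refer to these two densities.
From now on $\bar h=h-\E h(X_\infty)$, and
\[
  \varepsilon(h)=\E\big[\bar h(X_n)\,\I[X_n\notin\Su_\infty]\big].
\]
This term is zero when $\Su_n\subset\Su_\infty$.

\begin{thm}\label{thm:main}
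Let $h\in L^1(p_n)\cap L^1(p_\infty)$.
\begin{enumerate}
\item If both scores exist (for $\ell=0$, if both densities are
differentiable almost everywhere), then
\begin{equation}\label{eq:score}
  \E h(X_n)-\E h(X_\infty)
  =\E\big[(\rho_\infty-\rho_n)(X_n)\,\Li_\infty h(X_n+\ell)\big]
   +\kappa_1^\star(h)+\varepsilon(h),
\end{equation}
where $\kappa_1^\star(h)=\E[\T_n\Li_\infty h(X_n)]$.
\item If the means $\mu_n$ and $\mu_\infty$ are finite and
$g_h(x)=-\Li_\infty h(x+\ell)/\tau_\infty(x+\ell)$, then
\begin{equation}\label{eq:kernel}
  \E h(X_n)-\E h(X_\infty)
  =\E\big[(\tau_n-\tau_\infty)(X_n)\,\Delta^{-\ell}g_h(X_n)\big]
   +\kappa_{\Id}(h)+\varepsilon(h),
\end{equation}
where
\[
  \kappa_{\Id}(h)=
  \E\Big[\T_n\Big(\tau_n\frac{\Li_\infty h}{\tau_\infty}\Big)(X_n)\Big]
  +\E\big[(\mu_n-\mu_\infty)\,g_h(X_n)\big].
\]
\end{enumerate}
As in \cite{ES}, the expectations on the right are assumed to exist.
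It is enough that all but one of those other than $\varepsilon(h)$ be
finite, since the remaining one is then finite too.
\end{thm}

\begin{rmk}\label{rmk:support}
Theorem 3.2 of \cite{ES} consists of \eqref{eq:score} and
\eqref{eq:kernel} without $\varepsilon(h)$. The printed formulas
therefore hold if and only if $\varepsilon(h)=0$, and
Theorem~\ref{thm:main} proves them in every case in which they are
true. The term cannot be dropped in general. Let $X_\infty$ be uniform
on $(0,1)$, $X_n$ uniform on $(0,2)$, and $h=\I_{(1,2)}$. Then
$\Li_\infty h\equiv0$, although $\E h(X_n)-\E h(X_\infty)=1/2$.
\end{rmk}

\begin{rmk}\label{rmk:boundary}
The expectations involving $\T_n$ are boundary terms. Let $a\le b$ be
the end points of $\Su_n\cap\Su_\infty$, assumed non-empty. Let
$G=p_n\Li_\infty h$ in item 1 and
$G=p_n\tau_n\Li_\infty h/\tau_\infty$ in item 2. The expectation in
question is
\[
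  \int_{\Su_n\cap\Su_\infty}\Delta^\ell G\,d\mu=G(b+a_\ell)-G(a-b_\ell),
\]
with one-sided limits when $\ell=0$ or an end point is infinite. For
$\ell=0$ this evaluation requires $G$ to be locally absolutely
continuous on $(a,b)$. That is automatic in item 2, and holds in item
1 if the densities have the same property.
\end{rmk}

Combining the two main results bounds the distances of the
Introduction, as in \cite[Corollaries 3.4 and 3.6]{ES}.

\begin{cor}\label{cor:ipm}
Suppose that $\Su_n\subset\Su_\infty$ and that both scores exist, and
let $\delta=|\rho_\infty-\rho_n|$. Whenever the expectation on the
right is finite,
\begin{align*}
  \mathrm{Kol}(X_n,X_\infty)\le\mathrm{TV}(X_n,X_\infty)
  &\le\E[\delta(X_n)M_\infty(X_n)]+\sup_B|\kappa_1^\star(\I_B)|,\\
  \mathrm{Wass}(X_n,X_\infty)
  &\le\E[\delta(X_n)\tau_\infty(X_n+\ell)]
   +\sup_{h\in\mathrm{Lip}(1)}|\kappa_1^\star(h)|.
\end{align*}
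The second line assumes finite means.
\end{cor}

\begin{exm}[Poisson target]
Take $\ell=-1$, $X_n\sim\mathrm{Bin}(n,\theta)$ and
$X_\infty\sim\mathrm{Poi}(n\theta)$. On the respective supports,
$\tau_n(x)=\theta(n-x)$ and $\tau_\infty(x)=n\theta$. The means agree,
and the boundary term of Remark~\ref{rmk:boundary} vanishes because
$\tau_n(n)=0$. Thus \eqref{eq:kernel} becomes the familiar identity
$\E h(X_n)-\E h(X_\infty)=-\theta\,\E[X_n(g_h(X_n+1)-g_h(X_n))]$.
\end{exm}

\appendix
\section{Proofs}

\subsection{The comparison theorem}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $F(x)$ be the integral in \eqref{eq:def}, and put $t=x-a_\ell$. If
$P(t)\in\{0,1\}$, which is the case for every $x\notin\Su(p)$, then
$F(x)=0$. Hence $p\,\Li_pf=F$ everywhere, and item 1 follows by
differentiating an integral or differencing a sum. If $0<P(t)<1$, then
\begin{equation}\label{eq:cond}
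  F(x)=P(t)\bar P(t)\big(\E[f(X)\mid X\le t]-\E[f(X)\mid X>t]\big),
\end{equation}
which is negative for $f=\Id$. So $\tau_p(x)=0$ exactly when
$P(t)\in\{0,1\}$, and item 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(c_n,c_\infty)$ be $(1,1)$ for item 1 and $(\tau_n,\tau_\infty)$
for item 2. Put $u=\Li_\infty h/c_\infty$, so that
$uc_\infty=\Li_\infty h$ everywhere by Lemma~\ref{lem:basic}. Fix
$x\in\Su_n\cap\Su_\infty$ and define
\[
  D(y)=\frac{c_\infty(y)p_\infty(y)}{p_\infty(x)}
       -\frac{c_n(y)p_n(y)}{p_n(x)}.
\]
By the same lemma, $\Delta^\ell(uD)(x)=\bar h(x)-\T_n(c_nu)(x)$. The
product rule \eqref{eq:leibniz} therefore says that
\begin{equation}\label{eq:key}
  \boxed{\;\bar h(x)=\Delta^\ell D(x)\,u(x+\ell)+D(x)\,\Delta^\ell u(x)
  +\T_n(c_nu)(x).\;}
\end{equation}
Since $\Delta^\ell(p\tau_p)(x)=(\E X-x)p(x)$, the two coefficients are
\[
\begin{array}{c|cc}
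   & \Delta^\ell D(x) & D(x)\\ \hline
  \text{item 1} & \rho_\infty(x)-\rho_n(x) & 0\\
  \text{item 2} & \mu_\infty-\mu_n & \tau_\infty(x)-\tau_n(x).
\end{array}
\]
In item 2, $u(x+\ell)=-g_h(x)$ and
$\Delta^\ell u(x)=-\Delta^{-\ell}g_h(x)$. The terms on the right of
\eqref{eq:key} are thus exactly the integrands in \eqref{eq:score} and
\eqref{eq:kernel}. Integrating against $p_n$ proves both identities,
the points outside $\Su_\infty$ contributing $\varepsilon(h)$.

Three details remain to be checked.
\begin{itemize}
\item For $\ell=0$, the functions $c_np_n$, $c_\infty p_\infty$ and
  $p_\infty\Li_\infty h$ are differentiable outside one null set, and
  $u$ is the quotient of the third by the second, which is positive on
  $\Su_\infty$. So \eqref{eq:key} holds for almost every $x$.
\item The integrands vanish for almost every $x\notin\Su_\infty$. For
  $\ell=0$, $u$ is zero near such an $x$ unless $x$ is an end point.
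  For $\ell=\pm1$, the function $p_\infty\Li_\infty h$ and its
  difference $\bar hp_\infty$ vanish at $x$, so $u(x)=u(x+\ell)=0$.
\item Since $\bar h\in L^1(p_n)$, any term on the right of
  \eqref{eq:key} is integrable as soon as the others are.\qedhere
\end{itemize}
\end{proof}

\subsection{Stein factors and distances}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Equation \eqref{eq:stein} is \eqref{eq:leibniz} with $u=\Li_ph/c$ and
$D=cp$, divided by $p(x)$. The first formula in \eqref{eq:ab} is
immediate. For the second, apply \eqref{eq:cond} at $x+\ell$, where
$t=x-b_\ell$, and note that
\[
  f(x)-\E[f(X)\mid X\le t]=\alpha_f/P_x,\qquad
  \E[f(X)\mid X>t]-f(x)=\beta_f/\bar P_x.
\]
If $c=-\Li_p\eta$, then $\T_pc=-\bar\eta$ by Lemma~\ref{lem:basic}.
Multiplying \eqref{eq:stein} by $p(x+\ell)c(x+\ell)$ and using
\eqref{eq:ab} gives
\begin{align*}
  p(x+\ell)c(x+\ell)c(x)\Delta^{-\ell}g(x)
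  &=(\alpha_h-\beta_h)(\bar P_x\alpha_\eta+P_x\beta_\eta)
   -(\alpha_\eta-\beta_\eta)(\bar P_x\alpha_h+P_x\beta_h)\\
  &=\alpha_h\beta_\eta-\beta_h\alpha_\eta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factors}]
By \eqref{eq:cond}, $|\Li_ph(x+\ell)|\le\kappa_1M_p(x)$, and clearly
$|\bar h(x)|\le\kappa_1$. With \eqref{eq:stein} this gives items 1 and
4.

If $\eta$ is non-decreasing and
$|h(y)-h(z)|\le k|\eta(y)-\eta(z)|$, then $|\alpha_h|\le k\alpha_\eta$
and $|\beta_h|\le k\beta_\eta$. By \eqref{eq:ab},
$|\Li_ph(x+\ell)|\le-k\,\Li_p\eta(x+\ell)$, which is item 3.

The same argument with $\Id$ and $\kappa_2$ in place of $\eta$ and $k$
gives $|\alpha_h|\le\kappa_2\alpha_{\Id}$ and
$|\beta_h|\le\kappa_2\beta_{\Id}$, hence
$|\Li_ph(x+\ell)|\le\kappa_2\tau_p(x+\ell)$ and
$|\bar h(x)|\le\kappa_2\E|X-x|$. Item 2 now follows from
\eqref{eq:stein}, and item 5 from \eqref{eq:det}.
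\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ipm}]
Insert in \eqref{eq:score} the bounds on $|\Li_\infty h(x+\ell)|$
given by items 1 and 2 of Proposition~\ref{prop:factors} with $c=1$,
and take suprema. Points with $x+\ell\notin\Su_\infty$ contribute
nothing. The existence of $\kappa_1^\star(h)$ follows from the last
sentence of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
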